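\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\co}{\mathcal{O}}
\newcommand{\gp}{\mathbb{P}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\mh}{\hat{\mu}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\title{Minimal plane valuations below the Nagata threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu$ be a normalized divisorial or irrational valuation of the complex projective plane and let $t$ be the inverse of its volume. Its Seshadri-type constant satisfies $\mh(\nu)\geq\sqrt t$, and $\nu$ is minimal when equality holds. The recent proof of Nagata's conjecture gives minimality for very general quasi-monomial valuations with $t\geq 9$. We obtain minimality below this threshold. First we prove a Nagata-type theorem over an arbitrary divisorial valuation. It shows that a very general valuation which is not quasi-monomial and has first Puiseux exponent $a/n$ is minimal as soon as $\sqrt t$ reaches $1+1/a+1/n$ times the obvious necessary bound. Then we consider the interval $8+1/36<t<9$, where minimality was conjectured by Dumnicki, Harbourne, K\"uronya, Ro\'e and Szemberg. We prove their conjecture for an explicit infinite sequence of values of $t$, and up to an error of at most $(9-t)^2/72$ on the whole interval, for valuations with any number of Puiseux exponents.
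\end{abstract}

\maketitle

\section{Introduction}

Let $\nu$ be a divisorial or irrational valuation centered at a point $p$ of the complex projective plane $\gp^2$, and let $\mu_e(\nu)$ be the largest value of $\nu$ on a form of degree $e$. The limit $\mh(\nu)=\lim \mu_e(\nu)/e$, introduced in \cite{bkms}, plays for $\nu$ the role of a Seshadri constant. Write $\nu^N$ for the normalization of $\nu$ and $t(\nu)$ for the inverse of the volume of $\nu^N$. One always has $\mh(\nu^N)\geq\sqrt{t(\nu)}$, and $\nu$ is called \emph{minimal} if this is an equality.

Dumnicki, Harbourne, K\"uronya, Ro\'e and Szemberg \cite{dhkrs} studied the value $\mh(t)$ of this constant for a very general \emph{quasi-monomial} valuation, that is, one which is monomial with weights $(1,t)$ in very general local coordinates. They computed $\mh(t)$ for $t\leq 7+1/9$ and in some sporadic cases up to $8+1/36=(17/6)^2$. They conjectured that
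\begin{equation}\label{conj}
\mh(t)=\sqrt t\quad\text{for every } t\geq 8+1/36,
\end{equation}
a statement which implies Nagata's conjecture. Galindo, Monserrat and Moyano-Fern\'andez \cite{gmm} considered valuations with arbitrarily many Puiseux exponents. They conjectured that the very general ones with $t(\nu)\geq 9$ are minimal, and deduced this from the Greuel-Lossen-Shustin Conjecture. They also obtained minimal valuations by attaching chains of free points, of particular lengths, to a given dual graph.

Nagata's conjecture was proved in September 2026 by OpenAI \cite{oai1}; see also \cite{oai2,ito}. As Tevelev explains in \cite{tev}, the same argument gives (\ref{conj}) for $t\geq 9$. It degenerates the plane to the normal cone of a cubic, and the number $9$ enters as the self-intersection of that curve. This paper is about the valuations with $t(\nu)<9$.

We have two objectives. The first is a Nagata-type theorem relative to a fixed divisorial valuation $\nu_0$, which need not be general in any sense. We say that $\nu$ is a \emph{free enlargement} of $\nu_0$ if its sequence of centers begins with that of $\nu_0$ and continues with a free point. Let $m_1,\ldots,m_s$ be the sequence of values of $\nu_0$ and let $\ci$ be its simple complete ideal. The following statement gathers Theorem \ref{relative}, Proposition \ref{regularity} and inequality (\ref{lower}).

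\begin{theorem*}[A]
Let $\nu_0$ be any divisorial valuation of $\gp^2$ and let $b\geq 3$ be an integer such that $H^1(\gp^2,\ci(b-2))=0$. Then every very general free enlargement $\nu$ of $\nu_0$ with $m_1\sqrt{t(\nu)}\geq b$ is minimal. One can always take
\[
b=\max\left\{3,\left\lfloor\Bigl(1+\frac{\sum m_i}{\sum m_i^2}\Bigr)\mh(\nu_0)\right\rfloor\right\}.
\]
No free enlargement with $m_1\sqrt{t(\nu)}<\mh(\nu_0)$ is minimal.
\end{theorem*}

For $\nu_0=\ord_p$ and $b=3$ this is the statement conjectured in \cite[Conjecture 4.5]{gmm}. That case also follows quickly from \cite{oai1,tev} and Corollary \ref{compare} below. The interest of Theorem A lies in the other choices of $\nu_0$, for which the threshold can be much smaller than $9$. In particular, the first Puiseux exponent decides minimality outside a window that shrinks as its denominator grows (Theorem \ref{first}).

\begin{theorem*}[B]
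Let $\nu$ be a very general valuation which is not quasi-monomial, and let $a/n$ be its first Puiseux exponent, in lowest terms. Then $\nu$ is not minimal if $\sqrt{t(\nu)}<\mh(a/n)$, and it is minimal if
\[
\sqrt{t(\nu)}\geq\Bigl(1+\frac1a+\frac1n\Bigr)\mh(a/n).
\]
\end{theorem*}

For instance, $\mh(a/n)=5/2$ when $5\leq a/n\leq 25/4$ \cite{dhkrs}, so for these exponents the transition takes place at $t(\nu)=25/4+O(1/n)$.

Our second objective is the remaining interval $8+1/36<t<9$ of Conjecture (\ref{conj}). Theorems \ref{sequence} and \ref{bound} give the following results, which hold for quasi-monomial valuations and for all other dual graphs.

\begin{theorem*}[C]
For each integer $N\geq 2$, let $\theta_N\in(0,\pi)$ be the solution of
\[
\Bigl(N+\frac12\Bigr)\theta+\arctan\Bigl(\frac{\sqrt5}{3}\tan\frac\theta2\Bigr)=\pi,
\]
and set $t_N=7+2\cos\theta_N$. Every very general valuation with $t(\nu)=t_N$ is minimal.
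\end{theorem*}

The sequence $t_2\approx 7.930$, $t_3\approx 8.380$, $t_4\approx 8.599$, $t_5\approx 8.721,\ldots$ increases to $9$, and lies in $(8+1/36,9)$ for $N\geq 3$.

\begin{theorem*}[D]
Every very general valuation with $t=t(\nu)\in[8,9]$ satisfies
\[
\sqrt t\leq\mh(\nu^N)\leq\frac{3t-2\sqrt{t^2-5t}}{5}\leq\sqrt t+\frac{(9-t)^2}{72}.
\]
\end{theorem*}

Monotonicity and the equality $\mh(9)=3$ only give an error of order $9-t$. We do not prove Conjecture (\ref{conj}) on the whole interval, and we do not close the window in Theorem B.

The proof of Theorem A borrows its main idea from \cite{oai1,tev}: after passing to the normal cone of a curve, a degeneration of that curve provides a continuous parameter. There the curve is a cubic and the limit is toric. Here the curve has arbitrary genus, and the parameter comes from the speeds at which the nodes of a reducible curve are smoothed. For Theorems C and D we let the center approach the node of a nodal cubic, a curve already central in \cite{ore,dhkrs}. We use a basis of forms which is an elementary substitute for the theta functions of \cite{ghk}. We order their monomials by a concave weight, where Newton-Okounkov bodies such as those of \cite{cfklrs} use a linear one. This step is related to Kalinin's tropical estimates for multiple points \cite{kal}.

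\section{Preliminaries}

\subsection{Plane valuations}
Let $\mathfrak m$ be the maximal ideal of $R=\co_{\gp^2,p}$. By a valuation we mean a divisorial or irrational valuation centered at $R$; we refer to \cite{gmm,casas,fj} for the basic facts. Such a valuation $\nu$ extends to the completion $\hat R$. Up to a constant factor, it is determined by its sequence of centers, each of which is a free or a satellite point. The proximities among the centers are encoded by the dual graph of $\nu$.

Set $\nu^N=\nu/\nu(\mathfrak m)$ and $t(\nu)=1/\vol(\nu^N)$. The number $t(\nu)$ depends only on the dual graph. It is the skewness of $\nu^N$ \cite[Section 3.3]{fj}, and therefore
\begin{equation}\label{izumi}
\nu^N(f)\leq t(\nu)\,\mathrm{mult}_p(f)\quad\text{for all } f\in\hat R\setminus\{0\}.
\end{equation}

Given formal coordinates $(z,w)$ at a smooth point of a surface and a real number $N>0$, we denote by $v_{z,w,N}$ the monomial valuation with weights $1$ for $z$ and $N$ for $w$. The quasi-monomial valuations are, up to a factor, the valuations $v_{z,w,t}$ with $t\geq 1$ and $(z,w)$ coordinates at $p$. Equivalently, they are those in which no free center follows a satellite one. One has $t(v_{z,w,t})=t$.

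\subsection{Minimal valuations}
We identify a form $G$ of degree $e$ with the function $G/X_0^e$, where $X_0$ is a linear form not vanishing at the point under consideration. Let $\mu_e(\nu)$ be the maximum of $\nu(G)$ over the nonzero forms of degree $e$, and $\mh(\nu)=\lim\mu_e(\nu)/e$. By \cite{bkms}, $\mh(\nu)\geq\sqrt{1/\vol(\nu)}$. So proving minimality amounts to proving the opposite inequality.

\subsection{Free enlargements}\label{free}
Let $\nu_0=\ord_E$ be a divisorial valuation, where $E$ is the last exceptional curve of the blowing-up $\pi:Y\to\gp^2$ of its centers. Let $m_1,\ldots,m_s$ be its sequence of values, $E_i^*$ the total transforms of the exceptional curves, and $H$ the pull-back of a line. Put
\[
n=m_1,\qquad \beta=\sum m_i^2,\qquad Z=\sum m_iE_i^*.
\]
The coefficient of $E$ in $E_i^*$ is $m_i$. The ideal sheaf $\ci$ of the functions with $\nu_0\geq\beta$ is the simple complete ideal of $\nu_0$, and $\ci\co_Y=\co_Y(-Z)$. Moreover $-Z\cdot E=1$, and $Z$ is orthogonal to the other exceptional curves \cite[Chapter 8]{casas}.

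A \emph{free enlargement} of $\nu_0$ is a valuation $\nu$ whose center on $Y$ is a free point $y\in E$, that is, a point lying on no other exceptional curve. We always scale it so that $\nu(z)=1$, where $z$ is a local equation of $E$ at $y$. Then $\nu(\mathfrak m)=n$, and the inverse of the volume of $\nu$ is $T(\nu):=n^2t(\nu)$. Since $\nu\geq\nu_0$ on $R$,
\begin{equation}\label{lower}
\mh(\nu)\geq\mh(\nu_0).
\end{equation}
Every valuation not equivalent to $\ord_p$ is a free enlargement of $\ord_p$.

The set $\mathcal V_\Gamma(\nu_0)$ of free enlargements of $\nu_0$ with dual graph $\Gamma$ is parametrized by an irreducible variety, which records the positions of the remaining free centers. Each function $\mu_e$ is upper semicontinuous on it \cite[Proposition 4.1]{gmm}. \emph{Very general} means outside a countable union of proper closed subsets of this variety. Thus we have the following fact.

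\begin{lem}\label{semi}
If for every $e$ some member of $\mathcal V_\Gamma(\nu_0)$ satisfies $\mu_e\leq de$, then the very general member satisfies $\mh\leq d$.
\end{lem}

\subsection{Change of field}\label{field}
Let $k\subset\mathbb C$ be a countable algebraically closed field over which $\nu_0$ is defined. Set $O=k[\![\ep]\!]$ and $K=k(\!(\ep)\!)$, with $\ep$-adic valuation $\val$. The field $K$ has the cardinality of the continuum, so it embeds in $\mathbb C$ over $k$. For a monomial valuation, an upper bound on $\mu_e$ expresses the injectivity of a linear map, which is unaffected by field extensions. Hence we may construct our auxiliary monomial valuations over $K$.

\section{Comparison with monomial valuations}

In this section we reduce upper bounds for arbitrary dual graphs to upper bounds for monomial valuations. We keep the notation of Subsection \ref{free}. Formal coordinates $(z,w)$ at a free point of $E$ are called \emph{adapted} if $z=0$ is an equation of $E$.

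\begin{lem}\label{relizumi}
Let $\nu$ be a free enlargement of $\nu_0$ with center $y$, and let $(z,w)$ be adapted coordinates at $y$. Every nonzero $g\in\mathbb C[\![z,w]\!]$ contains a monomial $z^cw^l$ such that $\nu(g)\leq c+(T(\nu)-\beta)l$.
\end{lem}

\begin{proof}
Write $g=z^cg_1$ with $z\nmid g_1$, and let $l=\ord g_1(0,w)$. The monomial $z^cw^l$ appears in $g$. The germ $g_1=0$ is the strict transform of a formal germ $f=0$ at $p$. It meets $E$ with multiplicity $l$ and meets no other exceptional curve. By the proximity equalities, the multiplicities of $f$ at the centers of $\nu_0$ are $lm_1,\ldots,lm_s$. Therefore $\mathrm{mult}_p(f)=ln$ and $f=z^{l\beta}g_1$ up to a unit. Now (\ref{izumi}) gives $l\beta+\nu(g_1)\leq n\,t(\nu)\,ln=lT(\nu)$.
\end{proof}

Taking $g=w$, we see that $T(\nu)>\beta$.

\begin{pro}\label{criterion}
Let $\Gamma$ be the dual graph of a free enlargement of $\nu_0$ with inverse volume $T$, and let $N\geq T-\beta$ and $d>0$ be real numbers. Assume that for every $e$ there are adapted coordinates $(z,w)$ at a free point of $E$ such that $\mu_e(v_{z,w,N})\leq de$. Then $\mh(\nu)\leq d$ for very general $\nu\in\mathcal V_\Gamma(\nu_0)$.
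\end{pro}

\begin{proof}
Fix $e$ and coordinates $(z,w)$ as in the statement, and take any $\nu\in\mathcal V_\Gamma(\nu_0)$ centered at their origin. Choose a basis $\{g_h\}$ of the forms of degree $e$ whose initial parts for the weights $(1,N)$ are linearly independent. Let $a_h\leq de$ be the weights of these initial parts.

A nonzero linear combination of the initial parts only contains monomials of weight at most $de$. By Lemma \ref{relizumi}, its value under $\nu$ is at most $de$. So the initial parts are linearly independent in the finite dimensional space $\mathbb C[\![z,w]\!]/\{\nu>de\}$.

When the real number $\rho>0$ tends to zero, the series $\rho^{-a_h}g_h(\rho z,\rho^Nw)$ converge coefficientwise to the initial parts. For small $\rho$ they are therefore independent in the same quotient. This means that the valuation $g\mapsto\nu(g(\rho z,\rho^Nw))$ satisfies $\mu_e\leq de$. It belongs to $\mathcal V_\Gamma(\nu_0)$, because it is the transform of $\nu$ by a formal automorphism preserving $E$. We conclude by Lemma \ref{semi}.
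\end{proof}

\begin{cor}\label{compare}
Let $t>1$ and let $(z,w)$ be formal coordinates at any point of $\gp^2$. Every very general valuation $\nu$ with $t(\nu)=t$ satisfies $\mh(\nu^N)\leq\mh(v_{z,w,t})$.
\end{cor}

\begin{proof}
Move the point to $p$ by a projectivity. After blowing up $p$ we have $v_{z,w,t}=v_{z,w/z,t-1}$, so Proposition \ref{criterion} applies with $\nu_0=\ord_p$.
\end{proof}

\section{A Nagata-type theorem over a divisorial valuation}

Fix a divisorial valuation $\nu_0$ and an integer $b\geq 3$ with $H^1(\gp^2,\ci(b-2))=0$. We work over the fields of Subsection \ref{field}, and we set $r=b-1$.

\subsection{A degenerating curve}\label{curve}
The sheaf $\ci$ is $r$-regular. Hence $\ci(r)$ and $\ci(b)$ are globally generated and $H^1(\ci(r))=0$. A general $F\in H^0(\ci(r))$ defines a smooth curve $B_1\in|rH-Z|$ on $Y$. This curve meets the exceptional locus only at a free point $y\in E$, and does so transversally. It is irreducible: otherwise the system would be composed with a pencil and $B_1$ would be a sum of several numerically equivalent fibers, which is impossible because $B_1\cdot E=1$.

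Let $\ell$ be a general line, meeting $B_1$ transversally at $P_1,\ldots,P_r$; we use the same letter for a line and its equation. Since $H^1(\ci(r))=0$, the restriction $H^0(\ci(b))\to H^0(\co_\ell(b))$ is onto. So there are forms $\Psi_i\in H^0(\ci(b))$ such that $\Psi_i(P_j)\neq 0$ exactly when $i=j$.

By the Morse lemma with parameters, the family $F\ell-\sum s_j\Psi_j=0$ has a formal equation $x_1x_2=c_i(s)$ at $P_i$, where the linear part of $c_i$ is a nonzero multiple of $s_i$. The map $s\mapsto(c_i(s))_i$ is thus formally invertible. Given positive integers $e_1,\ldots,e_r$, we may choose $s_j\in\ep O$ so that $c_i(s)=\ep^{e_i}$ for all $i$. Put
\[
\Phi=F\ell-\sum s_j\Psi_j,\qquad \lambda_i=\frac{1/e_i}{\sum_j1/e_j},\qquad \Lambda=\sum\lambda_iP_i.
\]
Every rational point $(\lambda_i)$ of the open simplex $\{\lambda_i>0,\ \sum\lambda_i=1\}$ is obtained in this way.

The form $\Phi$ defines a family $\mathcal B$ over $O$ of curves in $|bH-Z|$, with special fiber $B_1\cup\ell$. Its generic fiber $B$ is smooth and connected, so $\Phi$ is irreducible. For a nonzero section $g$ of $\co_B(l)$, let $\val_1(g)$ be its order along $B_1$. If $\val_1(g)=0$, then $g$ restricts to a nonzero rational section $\bar g$ of $\co_{B_1}(l)$, regular away from the points $P_i$.

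\begin{lem}\label{poles}
With the above notation, $\mathrm{div}(\bar g)+l\Lambda\geq 0$.
\end{lem}

\begin{proof}
Let $h$ be the order of $g$ along $\ell$. At $P_i$, let $x_1$ be the coordinate along $B_1$. Substituting $x_2=\ep^{e_i}/x_1$, write $g=\sum_{j\in\mathbb Z}a_jx_1^j$ with $a_j\in K$. The function $u_i(\rho)=\min_j(\val(a_j)+j\rho)$ is concave on $[0,e_i]$, with $u_i(0)=0$ and $u_i(e_i)=h$. Its first slope is $\ord_{P_i}\bar g$. Its last slope is $-\ord_{P_i}\tilde g$, where $\tilde g$ is the restriction of $\ep^{-h}g$ to $\ell$. By concavity,
\[
\ord_{P_i}\bar g\geq h/e_i\qquad\text{and}\qquad\ord_{P_i}\tilde g\geq-h/e_i.
\]
Now $\tilde g$ is a rational section of $\co_\ell(l)$ which is regular away from the $P_i$. Hence $-h\sum_j1/e_j\leq l$, and so $\ord_{P_i}\bar g\geq-l\lambda_i$.
\end{proof}

\subsection{A zero estimate}
For a nonzero rational section $f$ of $\co_{B_1}(b)$ and a point $P\in B_1$, set
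\[
\Pi_P=\max\{0,-\ord_Pf-b\Lambda_P\},\qquad\gamma=\sum_P\Pi_P,\qquad d=b+\gamma/b,
\]
where $\Lambda_P$ is the coefficient of $P$ in $\Lambda$.

\begin{lem}\label{dense}
As $e_1,\ldots,e_r$ vary and $f$ runs over the rational sections with $\ord_yf\geq\beta$, the number $d$ takes a dense set of values in $[b,\infty)$.
\end{lem}

\begin{proof}
Choose general linear forms $X_0$ and $\ell'$, and a general $\Psi\in H^0(\ci(b))$. For $q\in\{1,2\}$ and an integer $u\geq 0$, let $f$ be the restriction of $\Psi\,(X_0/\ell)^q(X_0/\ell')^u$. Then $\ord_yf\geq\beta$ and
\[
\gamma=ur+\sum_i\max\{0,q-b\lambda_i\}.
\]
The last sum is continuous in $(\lambda_i)$. When we move from the barycenter of the simplex to a vertex, it goes from $0$ to $r-1$ if $q=1$, and from $r-1$ to $2r-2\geq r$ if $q=2$. So the values of $\gamma$ are dense in $[0,\infty)$.
\end{proof}

Fix such a section $f$, and let $W$ be a variable. We say that a polynomial $U=\sum u_jW^j$ has \emph{weight} $l$ if each $u_j$ is a rational section of $\co_{B_1}(l-jb)$. In that case $U(f)$ is a rational section of $\co_{B_1}(l)$.

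\begin{lem}\label{zero}
Let $U=\sum u_jW^j\neq 0$ have weight $e$, and assume that $\mathrm{div}(u_j)+(e-jb)\Lambda\geq 0$ whenever $u_j\neq 0$. Write $U=(W-f)^cU_1$ with $U_1(f)\neq 0$. Then
\[
cd^2+\ord_yU_1(f)\leq de.
\]
\end{lem}

\begin{proof}
For a nonzero polynomial $V=\sum v_jW^j$ of weight $l$, put
\[
o_P(V)=\min_j\{\ord_Pv_j+(l-jb)\Lambda_P\}.
\]
By Gauss's lemma, $o_P$ is additive on products. We have $o_P(U)\geq 0$ and $o_P(W-f)=-\Pi_P$. Hence $U_1=\sum v_jW^j$, which has weight $l=e-cb$, satisfies
\begin{equation}\label{gauss}
\ord_Pv_j+(l-jb)\Lambda_P\geq c\,\Pi_P\quad\text{for all } P \text{ and } j.
\end{equation}
Notice that $\deg\co_{B_1}(1)+\deg\Lambda=b$. If $v_j\neq0$, summing (\ref{gauss}) over $P$ gives $(l-jb)b\geq c\gamma$. Since $\gamma=b(d-b)$, this says that $j\leq j_0:=(e-cd)/b$.

As $\ord_Pf+b\Lambda_P\geq-\Pi_P$, it follows from (\ref{gauss}) that
\[
\ord_PU_1(f)+l\Lambda_P\geq(c-j_0)\Pi_P.
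\]
We sum over $P\neq y$ and use $\Lambda_y=\Pi_y=0$ to get
\[
\ord_yU_1(f)\leq lb-c\gamma+j_0\gamma=b(e-cd)+(d-b)(e-cd)=d(e-cd).\qedhere
\]
\end{proof}

\subsection{The theorem}

\begin{teo}\label{relative}
Let $\nu_0$ be a divisorial valuation and $b\geq 3$ an integer such that $H^1(\gp^2,\ci(b-2))=0$. Every very general free enlargement $\nu$ of $\nu_0$ with $T(\nu)\geq b^2$ is minimal.
\end{teo}

\begin{proof}
By Lemma \ref{dense} it suffices to prove that $\mh(\nu)\leq d$ for every choice of $e_1,\ldots,e_r$ and $f$ with $d^2\geq T(\nu)$. Put $N=d^2-\beta$ and fix a degree $e$. We will find adapted coordinates as required by Proposition \ref{criterion}.

For $0\leq j\leq e/b$, consider the restrictions to $B$ of the forms of degree $e-jb$ over $K$. Those with $\val_1\geq 0$ constitute an $O$-lattice. Choose forms $G_{jh}$ whose restrictions are a basis of this lattice. For each $j$, their reductions $\bar g_{jh}$ on $B_1$ are linearly independent over $k$. Since $\Phi$ is irreducible, the products $\Phi^jG_{jh}$ are a basis of the forms of degree $e$.

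Let $z$ be a local equation of $E$ at $y$, and let $w_0=\Phi/z^\beta$, a local equation of $\mathcal B$. The completed local ring of $Y\times\mathrm{Spec}\,O$ at $y$ is $O[\![z,w_0]\!]$. There is an integer $M>0$ such that all the $G_{jh}$ belong to $\ep^{1-M}O[\![z,w_0]\!]$. Moreover $G_{jh}(z,0)$ lies in $O[\![z]\!]$ and reduces to $\bar g_{jh}(z)$. Write $f=z^\beta f_0(z)$ with $f_0\in k[\![z]\!]$, and define $w$ by
\[
w_0=\ep^M\bigl(w+f_0(z)\bigr).
\]
Then $(z,w)$ are adapted coordinates at a free $K$-point of $E$. In these coordinates, $\ep^{-Mj}\Phi^jG_{jh}$ belongs to $O[\![z,w]\!]$, and its reduction modulo $\ep$ is
\[
\bar g_{jh}(z)\,W^j,\qquad\text{where } W=f(z)+z^\beta w.
\]

By Lemma \ref{poles}, any nontrivial linear combination $U$ of these reductions satisfies the hypothesis of Lemma \ref{zero}. The coefficients of the corresponding $U_1$ are regular at $y$, because $W-f$ is monic and $f$ is regular at $y$. For $v=v_{z,w,N}$ we have $v(W-f)=\beta+N=d^2$. Setting $w=0$ shows that $v(U_1)\leq\ord_yU_1(f)$. Therefore $v(U)\leq de$.

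Consequently, the coefficients of the monomials of weight at most $de$ in the series $\ep^{-Mj}\Phi^jG_{jh}$ give vectors which are linearly independent modulo $\ep$. They are then independent over $K$, which means that $\mu_e(v)\leq de$.
\end{proof}

\begin{pro}\label{regularity}
Set $c=1+(\sum m_i)/\beta$. Then $H^1(\gp^2,\ci(b-2))=0$ for every integer $b\geq\lfloor c\,\mh(\nu_0)\rfloor$.
\end{pro}

\begin{proof}
The divisor $\mh(\nu_0)H-Z$ is nef. Indeed, it is nonnegative on the exceptional curves, and its product with the strict transform of a curve $G=0$ is $\mh(\nu_0)\deg G-\nu_0(G)\geq 0$. So $(b+1)H-cZ$ is nef and big. By the Kawamata-Viehweg theorem \cite[Section 9.1]{laz},
\[
H^1\bigl(Y,K_Y+(b+1)H-\lfloor cZ\rfloor\bigr)=0.
\]
Hence $H^1(\gp^2,\mathcal J(b-2))=0$, where $\mathcal J=\pi_*\co_Y(K_{Y/\gp^2}-\lfloor cZ\rfloor)$. The coefficient of $E$ in $\lfloor cZ\rfloor-K_{Y/\gp^2}$ is $c\beta-\sum m_i=\beta$. Thus $\mathcal J\subseteq\ci$ with quotient of finite length, and the result follows.
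\end{proof}

In particular, adding $N$ very general free points to $\nu_0$ gives a minimal valuation for \emph{every} $N\geq b^2-\beta$. The chains in \cite[Section 5]{gmm} are chosen so that the inverse volume is a perfect square.

\begin{teo}\label{first}
Let $\nu$ be a very general valuation which is not quasi-monomial, with first Puiseux exponent $a/n$ in lowest terms. If $\sqrt{t(\nu)}<\mh(a/n)$, then $\nu$ is not minimal. If $\sqrt{t(\nu)}\geq(1+1/a+1/n)\mh(a/n)$, then $\nu$ is minimal.
\end{teo}

\begin{proof}
Every valuation with the dual graph of $\nu$ is a free enlargement of a divisorial quasi-monomial valuation $\nu_0$ with weights $(n,a)$, where $a>n\geq 2$. We have $\mh(\nu_0)\geq n\mh(a/n)$, with equality when $\nu_0$ is very general. So (\ref{lower}) gives the first assertion.

For the second, take $\nu_0$ very general. Here $\beta=an$ and $\sum m_i=a+n-1$, so the hypothesis gives $\sqrt{T(\nu)}\geq c\,\mh(\nu_0)$. It also gives
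\[
\sqrt{T(\nu)}\geq(1+1/a+1/n)\sqrt{an}\geq\sqrt6+2>3.
\]
By Theorem \ref{relative} and Proposition \ref{regularity}, some valuation with the dual graph of $\nu$ is minimal. By semicontinuity, so is the very general one.
\end{proof}

\section{Minimal valuations near the node of a cubic}

Throughout this section $\kappa=(7+3\sqrt5)/2$ is the fourth power of the golden ratio. It satisfies $\kappa+1/\kappa=7$, that is, $(\kappa+1)^2=9\kappa$. Let $C$ be an irreducible nodal cubic defined over $k$, with equation $F$. Choose formal coordinates $(x,y)$ at its node such that $F=xy$. We regard forms as elements of $k[\![x,y]\!]$. The \emph{support} of a form is the set of pairs $(i,j)$ such that $x^iy^j$ appears in it.

\subsection{A basis of forms}

\begin{lem}\label{lift}
Let $l\geq 1$ be an integer, and let $s\geq\kappa$ and $0<\lambda\leq 3ls/(1+s)$ be real numbers. Consider a section of $\co_C(l)$ which has order at least $\lambda$ on the branch $y=0$ and at least $\lambda/s$ on the branch $x=0$. Then it is the restriction of a form of degree $l$ with support in $\{i+sj\geq\lambda\}$.
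\end{lem}

\begin{proof}
Let $S_l$ be the space of forms of degree $l$. Let $Q_\lambda$ be the quotient of $k[\![x,y]\!]$ by the monomials with $i+sj\geq\lambda$. Multiplication by $F=xy$ gives a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&S_{l-3}&\to&S_l&\to&H^0(\co_C(l))&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&Q_{\lambda-1-s}&\to&Q_\lambda&\to&Q_\lambda/(xy)&\to&0.
\end{array}
\]
The right vertical map is onto. Indeed, its target has dimension $q-1$, where $q=\lceil\lambda\rceil+\lceil\lambda/s\rceil\leq 3l+1$. Its source has dimension $3l$, and its kernel, computed on the normalization of $C$, has dimension $3l+1-q$.

Since $(1+s)^2\geq 9s$, we have $\lambda-1-s\leq 3(l-3)s/(1+s)$. So either $Q_{\lambda-1-s}=0$, or the pair $(l-3,\lambda-1-s)$ again satisfies the numerical hypotheses. By induction on $l$, all three vertical maps are onto. By the snake lemma, the kernel of the middle map surjects onto the kernel of the right one, which is the assertion.
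\end{proof}

For positive integers $a,b$ with $a+b=3l$, there is a section of $\co_C(l)$ with orders exactly $a$ and $b$ on the branches $y=0$ and $x=0$. We apply Lemma \ref{lift} with $\lambda=a$ and $s=\max\{a/b,\kappa\}$. This gives a form $\vartheta_{a,b}$ of degree $l$ such that:
\begin{itemize}
\item[(i)] if $a\geq\kappa b$, its support lies in $\{i/a+j/b\geq 1\}$ and contains $(a,0)$ and $(0,b)$;
\item[(ii)] if $a<\kappa b$, its support lies in $\{i+\kappa j\geq a\}$ and contains $(a,0)$.
\end{itemize}
For $l\geq 0$ we also set $\vartheta_{0,3l}=X_0^l$, whose expansion is $1$. The forms $\vartheta_{a,b}$ of degree $l$ restrict to a basis of $H^0(\co_C(l))$. Hence the products $F^c\vartheta_{a,b}$ with $a+b=3e-9c$ are a basis of $S_e$. We call them the \emph{basic forms} of degree $e$.

\subsection{An upper bound for $\mh$}
Fix real numbers $t$ and $\mu$ with $\kappa<t<9$ and $\sqrt t\leq\mu<3$. Put $h=\mu/t-1/3>0$ and $\delta=3-\mu>0$, and define a sequence by
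\begin{equation}\label{rec}
g_0=\frac13+h,\qquad g_1=\frac13-\kappa h,\qquad g_{n+1}+g_{n-1}=(t-7)g_n+\delta.
\end{equation}
The numbers $u_n=1/3-g_n$ satisfy $u_{n+1}+u_{n-1}=(t-7)u_n+th$. It follows that $u_n^2-u_{n-1}u_{n+1}-th\,u_n$ equals both $Q(u_{n-1},u_n)$ and $Q(u_n,u_{n+1})$, where
\[
Q(u,u')=u^2+u'^2-(t-7)uu'-th(u+u').
\]
So it is independent of $n$, with value $Q(-h,\kappa h)=th^2$. This gives the first of the following identities, and the second is obtained from it by substitution:
\begin{align}
u_n^2-u_{n-1}u_{n+1}&=th^2+th\,u_n,\label{invu}\\
g_n^2-g_{n-1}g_{n+1}&=\mu^2/t-1+\delta g_n.\label{invg}
\end{align}

By (\ref{invg}), the inequalities $g_{n-1}>g_n>0$ imply $g_{n+1}<g_n$. The sequence cannot stay positive, for then its limit would be $0$ by (\ref{invg}), contradicting (\ref{rec}). So there is an index $N$ such that
\[
g_0>g_1>\cdots>g_{N-1}>0\geq g_N.
\]

\begin{pro}\label{key}
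Assume that $g_1>0$ and $g_{N-1}g_{N+1}\leq g_N^2$. Then every very general valuation $\nu$ with $t(\nu)=t$ satisfies $\mh(\nu^N)\leq\mu$.
\end{pro}

\begin{proof}
The functions $(x-\ep,y)$ are formal coordinates at the $K$-point $x=\ep$, $y=0$ of the plane. Let $v=v_{x-\ep,y,t}$. By Corollary \ref{compare}, it is enough to show that $\mu_e(v)\leq\mu e$ for every $e$. Notice that $N\geq 2$.

\medskip
\emph{Step 1. A concave weight.} Let $\chi:[g_N,\infty)\to\mathbb R$ be a continuous function which is affine on $[g_1,\infty)$ and on each interval $[g_{n+1},g_n]$, and satisfies
\[
\chi(g_n)-\chi(g_{n+1})=3-9g_{n+1}\qquad(0\leq n\leq N-1).
\]
Its slope on $[g_{n+1},g_n]$ is $9/(1-u_n/u_{n+1})>0$. For $n=0$ this equals $9\kappa/(\kappa+1)=\kappa+1$. By (\ref{invu}) the quotients $u_n/u_{n+1}$ increase with $n$. Hence $\chi$ is concave and all its slopes are at least $\kappa+1$.

For $\sigma\in[g_N,1/3]$, define $\zeta(\sigma)$ by
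\[
\chi(\zeta(\sigma))=\chi(\sigma)+3-9\sigma.
\]
Then $\sigma\leq\zeta(\sigma)\leq 3-8\sigma$. The graph of $\zeta$ is the polygonal line with vertices
\[
(g_N,g_{N-1}),\ \ldots,\ (g_2,g_1),\ (g_1,g_0),\ (1/3,1/3).
\]
So $\zeta$ increases up to its maximum $g_0=\mu/t$, and then decreases with slope $-1/\kappa$. The inverse of the slope of its last increasing segment is
\begin{equation}\label{slope}
\frac{g_1-g_2}{g_0-g_1}=\frac{(t-8)\kappa+1+t}{\kappa+1}=t-\kappa.
\end{equation}

Fix $e$, and give the monomial $x^iy^j$ the weight
\[
\omega(i,j)=i-j+e\chi(j/e).
\]
The function $\omega$ is concave. It increases with slope $1$ in $i$ and with slope at least $\kappa$ in $j$. We order monomials by their weight and, in case of a tie, by the exponent $j$. This is a total order. The \emph{leading exponent} of a form is the exponent of its smallest monomial.

\medskip
\emph{Step 2. Leading exponents of the basic forms.} For $F^c\vartheta_{a,b}$, set $\sigma=c/e$ and $\sigma'=(c+b)/e$, and consider the points
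\[
P=(c+a,c)=e\,(3-7\sigma-\sigma',\sigma),\qquad P'=(c,c+b)=e\,(\sigma,\sigma').
\]
We have $\omega(P')-\omega(P)=e\bigl(\chi(\sigma')-\chi(\zeta(\sigma))\bigr)$. We claim that the leading exponent is $P$ if $\sigma'\geq\zeta(\sigma)$, and $P'$ if $\sigma'<\zeta(\sigma)$.

In case (i), the minimum of $\omega$ on the region containing the support is attained at $P$ or at $P'$, because $\omega$ is increasing and concave. Ties are won by $P$, so the claim holds. In case (ii), and also when $a=0$, the bound on the slopes of $\omega$ shows that the leading exponent is $P$. It also shows that $\omega(P')-\omega(P)\geq\kappa b-a\geq 0$, which proves the claim.

The points $P$ satisfy $i\geq j$, while the points $P'$ that occur as leading exponents satisfy $i<j$. Either kind of point determines $(a,b,c)$. So distinct basic forms have distinct leading exponents.

\medskip
\emph{Step 3. Lengths of the rows.} We show that the leading exponents in a given row $j$ lie in a segment of length at most $\mu e-tj$. Write $(I,J)=(i/e,j/e)$. There are no leading exponents with $J>g_0$.

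Suppose that $1/3<J\leq g_0$. Only points $P'$ occur, and they satisfy $\zeta(I)>J$. By (\ref{slope}),
\[
g_1-(t-\kappa)(g_0-J)\leq I\leq g_1+\kappa(g_0-J).
\]
This interval has length $t(g_0-J)=\mu-tJ$.

Suppose now that $0\leq J\leq 1/3$. Points of both kinds satisfy
\[
I_0(J)\leq I\leq 3-7J-\zeta(J),\qquad\text{where } I_0(J)=\min\{\sigma\geq 0\mid\zeta(\sigma)\geq J\}.
\]
Indeed, $I_0(J)\leq J\leq 3-7J-\zeta(J)$; the points $P'$ lie between the first two of these numbers, and the points $P$ between the last two. So it suffices to prove that $I_0(J)\geq\eta(J)$, where
\[
\eta(J)=(t-7)J+\delta-\zeta(J).
\]
By (\ref{rec}), $\eta(g_n)=g_{n+1}$ for $1\leq n\leq N$. The function $\eta$ is affine between these points, and its slope on $[g_1,1/3]$ is $t-7+1/\kappa=t-\kappa$. In view of (\ref{slope}), $\eta$ coincides on $[g_{N-1},1/3]$ with the inverse of the increasing part of $\zeta$. Thus $I_0=\max\{0,\eta\}$ there. On $[0,g_{N-1}]$ we have $I_0=0$, while $\eta$ is affine with
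\[
\eta(g_{N-1})=g_N\leq 0,\qquad\eta(0)=\frac{g_{N-1}g_{N+1}-g_N^2}{g_{N-1}-g_N}\leq 0.
\]
Hence $I_0\geq\eta$ in all cases.

\medskip
\emph{Step 4. Conclusion.} Let $G=\sum c_{ij}x^iy^j$ be a nonzero form of degree $e$ over $K$. Consider the terms for which the pair
\[
\bigl(\val(c_{ij})+\omega(i,j),\,j\bigr)
\]
is lexicographically smallest. They lie in a single row $j_0$; let $A$ be the set of their exponents $i$. Write $G$ as a $K$-linear combination of basic forms. These have coefficients in $k$ and distinct leading exponents, so the smallest contributions do not cancel. Hence each $(i,j_0)$ with $i\in A$ is the leading exponent of a basic form. By Step 3,
\[
\max A-\min A\leq\mu e-tj_0.
\]

Let $G_{j_0}(x)=\sum_ic_{ij_0}x^i$. After division by a power of $\ep$, the series $G_{j_0}(\ep X)$ has coefficients in $O$ tending to zero. Its reduction modulo $\ep$ is a polynomial whose set of exponents is $A$. The order of this polynomial at $X=1$ is at most $\max A-\min A$, and it bounds the order of $G_{j_0}$ at $x=\ep$. Therefore
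\[
v(G)\leq\ord_{x=\ep}G_{j_0}+tj_0\leq\mu e.\qedhere
\]
\end{proof}

\begin{rem}
For $t=8$ and $\mu=17/6$ one finds $g_2=(7-\kappa)/48>0$, $g_3=-1/48$ and $\mu^2/t-1+\delta g_3=0$. By (\ref{invg}), Proposition \ref{key} gives $\mh(8)\leq 17/6$. This is the exact value, attained by the sextic with multiplicities $(3,2,\ldots,2)$. Since $\mh(t)$ is nondecreasing, Theorem \ref{first} shows that a very general valuation which is not quasi-monomial and has first exponent $a/n\leq 8$ is minimal whenever
\[
t(\nu)\geq(1+1/a+1/n)^2\,(8+1/36).
\]
\end{rem}

\subsection{A sequence of minimal volumes}

\begin{teo}\label{sequence}
Let $N\geq 2$, and let $\theta\in(0,\pi)$ satisfy
\begin{equation}\label{phase}
\Bigl(N+\frac12\Bigr)\theta+\alpha=\pi,\qquad\text{where }\alpha=\arctan\Bigl(\frac{\sqrt5}{3}\tan\frac\theta2\Bigr).
\end{equation}
Then every very general valuation with $t(\nu)=7+2\cos\theta$ is minimal.
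\end{teo}

\begin{proof}
The left-hand side of (\ref{phase}) increases with $\theta$, so there is a unique solution, and $\theta<2\pi/(2N+1)$. In particular $t=7+2\cos\theta$ lies in $(7,9)$. We have $2\cos(\theta/2)=\sqrt{t-5}$ and $2\sin(\theta/2)=\sqrt{9-t}$, whence
\[
\cos\alpha=\frac{3}{\sqrt t}\cos\frac\theta2,\qquad\sin\alpha=\frac{\sqrt5}{\sqrt t}\sin\frac\theta2.
\]
Take $\mu=\sqrt t$. We claim that the sequence (\ref{rec}) is given by
\[
g_n=\frac{1}{3+\sqrt t}\left(1+\frac{\cos(n\theta+\alpha)}{\cos(\theta/2)}\right).
\]
The right-hand side satisfies the recurrence, since $(9-t)/(3+\sqrt t)=\delta$. For $n=0$ it equals $1/\sqrt t=g_0$. For $n=1$ it equals
\[
\frac{1}{3+\sqrt t}\left(1+\frac{3(t-7)-\sqrt5\,(9-t)}{2\sqrt t}\right)=\frac{\kappa+1}{3}-\frac{\kappa}{\sqrt t}=g_1.
\]
This proves the claim. By (\ref{phase}), $g_n>0$ for $n<N$ and $g_N=0$. Then (\ref{invg}) gives $g_{N-1}g_{N+1}=0$, and Proposition \ref{key} yields $\mh(\nu^N)\leq\sqrt t$.
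\end{proof}

For $N\geq 3$ we have $t_N>7+2\cos(2\pi/7)>8+1/36$. So Theorem \ref{sequence} proves infinitely many cases of Conjecture (\ref{conj}) below $9$.

\begin{rem}
The numbers $t_N$ are irrational. Indeed, the differences $g_n-g_{n+1}$ satisfy a homogeneous recurrence with coefficients in $\mathbb Q(t_N)$, and they vanish for $n=N$. By (\ref{slope}), this forces $\kappa\in\mathbb Q(t_N)$.
\end{rem}

\section{An asymptotic result}

For an arbitrary $t$, the sequence (\ref{rec}) with $\mu=\sqrt t$ usually jumps over $0$, and Proposition \ref{key} does not apply. We finish by showing that an increase of $\mu$ of order $(9-t)^2$ is always enough.

\begin{teo}\label{bound}
Let $\nu$ be a very general valuation with $t=t(\nu)\in[8,9]$. Then
\[
\mh(\nu^N)\leq\frac{3t-2\sqrt{t^2-5t}}{5}\leq\sqrt t+\frac{(9-t)^2}{72}.
\]
\end{teo}

\begin{proof}
The case $t=9$ follows from Theorem \ref{relative} with $\nu_0=\ord_p$, so assume that $t<9$. The number $\mu=(3t-2\sqrt{t^2-5t})/5$ is the smaller root of
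\begin{equation}\label{quad}
(t-5)(\mu^2/t-1)-(3-\mu)^2=0.
\end{equation}
The left-hand side is a concave function of $\mu$, negative at $\sqrt t$ and positive at $3$. Hence $\sqrt t<\mu<3$. Also $h<1/24$, so $g_1>0$.

Suppose that $g_{N-1}g_{N+1}>g_N^2$. Then $g_{N+1}>0$, and
\[
\delta-(t-7)|g_N|=g_{N-1}+g_{N+1}\geq 2\sqrt{g_{N-1}g_{N+1}}>2|g_N|.
\]
Thus $|g_N|<\delta/(t-5)$. By (\ref{invg}) and (\ref{quad}),
\[
g_N^2-g_{N-1}g_{N+1}=\frac{\delta^2}{t-5}-\delta|g_N|>0,
\]
a contradiction. So Proposition \ref{key} applies and gives $\mh(\nu^N)\leq\mu$.

Finally, (\ref{quad}) and the inequality $(3+\sqrt t)^2\geq 12\sqrt t$ give
\[
\mu-\sqrt t=\frac{t(3-\mu)^2}{(t-5)(\mu+\sqrt t)}\leq\frac{\sqrt t\,(3-\sqrt t)^2}{2(t-5)}\leq\frac{(9-t)^2}{24(t-5)}\leq\frac{(9-t)^2}{72}.\qedhere
\]
\end{proof}

\end{document}
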